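\documentclass[12pt]{amsart}

\usepackage[onehalfspacing]{setspace}
\usepackage{amssymb}
\usepackage{natbib}

\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Do}{\Delta^{\circ}}
\newcommand{\df}[1]{\textit{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Self-fulfilling discrimination]{The limits of ``Arrovian'' statistical discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when identical groups can be treated differently in a competitive labor market because beliefs about their skills are self-fulfilling. Such discrimination is impossible, whatever the signal structure and the technology, if and only if the semi-elasticity of skill supply times the range of unobserved productivity is at most four. Beyond this threshold we find the largest pay gap that can be sustained, and the largest amplification of a gap that is due to prejudice or to unequal information. The bounds do not depend on the number of skills, signals or tasks. We also classify the tests that prevent discrimination however elastic supply may be: when technology is unrestricted, each signal must reveal everything or nothing.
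\end{abstract}

\maketitle

\section{Introduction}

Economics has two theories of statistical discrimination. In that of \citet{phelps} and \citet{aigner}, groups with the same skills are paid differently because employers have different information about them. In that of \citet{arrow}, the groups need not differ in anything. Employers expect less from one group, their expectation lowers the group's return to acquiring skills, and the group's choices then confirm the expectation.

The first theory is understood in general terms. \citet{ce} allow for arbitrary signals and arbitrary assignment problems. They show that Phelpsian discrimination is absent exactly when the distribution of signals is identified from the distribution of skills, and \citet{escude22} relate their result to Blackwell's theorem. These papers take skills as given, and so leave Arrow's theory aside. What we know about Arrow's theory comes mostly from models with two skills, through examples and sufficient conditions \citep{coate,moronorman,liu}.\footnote{See \citet{fangmoro} and \citet{onuchic} for surveys. \citet{escude25} add exogenous misperceptions to the model of Chambers and Echenique, keeping skills fixed. \citet{echeniqueli} combine Arrow's and Phelps' ideas by letting an employer choose what to learn.} Empirical assessments of it rely on particular specifications of employers' information, which the analyst does not observe \citep{moro,antonovics}. We ask when self-fulfilling discrimination is possible, and how large it can be, without making such assumptions.

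We add a choice of skill to the model of Chambers and Echenique. A worker chooses one of finitely many skills at a privately known cost. Firms see her group and the result of a test, assign her to a task, and pay her expected output. Two groups have the same costs and take the same test. There is discrimination when they are in different equilibria.

Our first result is that two numbers decide whether this can happen. One is the semi-elasticity $\la$ of the supply of skills. The other is a bound $R$ on the difference in output between two workers with the same test result. Discrimination is impossible for all tests and technologies if and only if
\[
\la R\le 4 .
\]
The same condition is necessary and sufficient for adaptive expectations always to erase an initial stereotype.

Second, we determine the size of discrimination. The largest gap in pay between equally skilled members of the two groups, averaged over the skills in which the groups differ, is exactly $Rm$, where $m$ is the largest solution of $m=\tanh(\la Rm/4)$. One more term in this equation gives the exact worst case when the groups also face prejudice or unequal tests. The equation is that of the Curie--Weiss model, which \citet{brock} obtain for binary logit choice with linear social interactions. Here no functional form is assumed, and the equation describes the worst case over all of them.

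Third, we drop all restrictions on supply. We give a necessary and sufficient condition on a test and a technology for equilibrium to be unique under every distribution of costs, and we use it to list the tests that are safe for all technologies. Only those that reveal a worker's skill or say nothing about it qualify. When technologies are monotone in an order on skills, one other kind of signal is admissible.

Finally, we characterize the pairs of tests under which neither Phelpsian nor Arrovian discrimination can occur.

\section{The model}

\subsection{Notation}
Let $\Theta$ be a finite set with $n\ge2$ elements. Write $\Delta$ for the probability vectors on $\Theta$, $\Do$ for those with full support, $e_\ta$ for the unit vectors, and $\one$ for the vector of ones. For $b\in\RR^\Theta$, let $\|b\|=\max_\ta|b_\ta|$ and $\osc b=\max_\ta b_\ta-\min_\ta b_\ta$. The total variation distance between probability vectors is $d(p,q)=\frac12\sum_\ta|p_\ta-q_\ta|$.

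\subsection{The model}
Each group contains a unit mass of workers who choose a \df{skill} in $\Theta$. A worker has a vector of costs $c\in\RR^\Theta$, drawn from a distribution $G$ that is the same in all groups. If skill $\ta$ earns $u_\ta$ in expectation, she maximizes $u_\ta-c_\ta$. The \df{supply} of skill $\ta$ is
\[
D_\ta(u)=G\{c: u_\ta-c_\ta>u_{\ta'}-c_{\ta'}\text{ for all }\ta'\ne\ta\}.
\]
Cost distributions are taken to be \df{regular}: $G$ has a density, $D$ is continuously differentiable, and $\partial D_\ta/\partial u_{\ta'}<0$ for $\ta\ne\ta'$. Logit and probit models are regular, and so are their finite mixtures. For every $p\in\Do$ there is a $u$ with $D(u)=p$, unique up to adding a multiple of $\one$ (Lemma~\ref{lem:supply}).

The \df{elasticity} $\la(p)$ is the largest eigenvalue of the matrix of semi-elasticities $(\partial\log D_\ta/\partial u_{\ta'})$ at this $u$. If $\kappa(p)=\max_\ta\partial\log D_\ta/\partial u_\ta$ is the largest own semi-elasticity, then
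\begin{equation}\label{eq:kappa}
\kappa(p)\le\la(p)\le2\kappa(p).
\end{equation}
In a logit model, where $D_\ta(u)$ is proportional to $e^{\beta(u_\ta-k_\ta)}$, we have $\la(p)=\beta$ for all $p$, and $\sup_p\kappa(p)=\beta$.

We also allow for \df{passive} workers, whose skills are not a matter of choice. Their skills lie in a finite set $\Theta_0$, disjoint from $\Theta$ and possibly empty. Every group has the same mass $r_\ta>0$ of each $\ta\in\Theta_0$. Let $\bar\Theta=\Theta\cup\Theta_0$, and write $\bar p=(p,r)\in\RR^{\bar\Theta}$.

A \df{test} is a family of probability densities $\ell=(\ell_\ta)_{\ta\in\bar\Theta}$ on a measure space $(X,\mu)$ of \df{signals}. We discard the signals at which all the densities vanish. If firms believe that a group's choices have distribution $p\in\Do$, their posterior about a member with signal $x$ is
\[
s_p(x)(\ta)=\frac{\bar p_\ta\,\ell_\ta(x)}{\bar p\cdot\ell(x)} .
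\]
A \df{task} $a\in\RR^{\bar\Theta}$ specifies the output of each skill, and a \df{technology} is a nonempty finite set $A$ of tasks. As in \citet{ce}, a worker with posterior $s$ is paid $v_A(s)=\max_{a\in A}a\cdot s$. The expected pay of skill $\ta\in\Theta$ is therefore
\[
U_\ta(p)=\int v_A(s_p(x))\,\ell_\ta(x)\,d\mu(x).
\]

A \df{market} consists of the passive workers, a test and a technology. It \df{hides at most $R$} if $|a(\ta)-a(\ta')|\le R$ for all $a\in A$ whenever $\ell_\ta(x)\ell_{\ta'}(x)>0$ for some $x$. For example, this holds for every test if all outputs lie in $[0,R]$.

An \df{equilibrium} is a $p\in\Do$ with $p=D(U(p))$. Since $U$ is bounded and continuous, Brouwer's theorem applied to $U\circ D$ shows that one exists. Identical groups can be treated differently exactly when there is more than one.

\subsection{Motivation and an Arrovian example}\label{sec:example}
Let $\Theta=\{0,1,2\}$, with no passive workers. Skills $1$ and $2$ are two trades, and $0$ is the lack of a trade. There is one task, $a=(0,4,4)$. A worker with trade $i$ sends signal $i$, and a worker with no trade sends each of the two signals with probability $1/2$. Supply is proportional to $(2\cdot3^{u_0},3^{u_1},3^{u_2})$. The table shows two equilibria.
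\[
\begin{array}{c|ccc}
 & \ta=0 & \ta=1 & \ta=2\\ \hline
p & 6/16 & 9/16 & 1/16\\
U(p) & 2 & 3 & 1\\ \hline
q & 6/16 & 1/16 & 9/16\\
U(q) & 2 & 1 & 3
\end{array}
\]
In the first group, three quarters of those who look like members of trade $1$ belong to it. In the second group, one quarter do. So the same skill earns three times as much in the first group, and nine times as many workers acquire it.

Now make supply a little less responsive, by replacing the base $3$ with $2.7$. One might hope to restore discrimination by redesigning the test, or by adding tasks. Our first theorem says that no test, and no set of tasks with outputs in $[0,4]$, can do so. The critical base is $e$.

\subsection{When discrimination is impossible}
Fix $R>0$. We say that $G$
\begin{itemize}
\item is \df{non-discriminatory} if every market that hides at most $R$ has a unique equilibrium;
\item is \df{non-discriminatory for single tasks} if this is true of all such markets that have one task;
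\item is \df{self-correcting} if, in every market that hides at most $R$, all solutions of $\dot u=U(D(u))-u$ converge to one and the same point.
\end{itemize}
In the last definition, $u$ is the pay that workers expect, and it adjusts toward the pay that they receive.

\begin{theorem}\label{thm:main}
Let $G$ be regular and $R>0$. The following statements are equivalent.
\begin{enumerate}
\item $G$ is non-discriminatory.
\item $G$ is non-discriminatory for single tasks.
\item $\la(p)R\le4$ for all $p\in\Do$.
\item $G$ is self-correcting.
\end{enumerate}
\end{theorem}

The theorem lets an analyst rule out Arrow's explanation without knowing the distribution of the signals that employers observe. It rests on a limit to how strongly Bayesian wages can reward a change in beliefs. For every test and technology that hide at most $R$,
\begin{equation}\label{eq:hellinger}
(p-q)\cdot\big(U(p)-U(q)\big)\le R\sum_\ta\big(\sqrt{p_\ta}-\sqrt{q_\ta}\big)^2 .
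\end{equation}
The reason is that a stereotype needs a test that is both informative and uninformative. If signals say little, a change in beliefs moves the pay of all skills together. If they say a lot, it hardly moves pay at all. Inequality~\eqref{eq:hellinger} bounds what any compromise can achieve.

When condition (3) fails, the discriminatory market that we construct has passive workers. They matter for at most a factor of two, provided that the level of costs may be shifted, as it would be by a group-blind tuition subsidy.

\begin{proposition}\label{prop:nopassive}
If $\kappa(p)R>4$ for some $p$, then some translate of $G$ has multiple equilibria in a market with no passive workers, two signals, and one task with outputs in $\{0,R\}$.
\end{proposition}

By \eqref{eq:kappa}, the hypothesis holds whenever $\la(p)R>8$. For logit models it holds whenever $\beta R>4$. So the constant $4$ cannot be improved, even with two skills and no passive workers.

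\subsection{How large discrimination can be}
We now allow the second group to face a direct disadvantage as well. Suppose that the two groups' skills $p\ne q$, and their returns $u$ and $u'$, satisfy
\begin{equation}\label{eq:wedge}
p=D(u),\quad u=U(p),\qquad q=D(u'),\quad u'=U(q)+b .
\end{equation}
The \df{wedge} $b\in\RR^\Theta$ is zero in Arrow's theory. It may represent prejudice, as in \citet{becker}. It may also be Phelpsian, as in \citet{lundberg}: if the second group takes another test, with returns $\tilde U$, then $b=\tilde U(q)-U(q)$.

We measure the outcome in two ways. The \df{skill gap} $d(p,q)$ is the usual dissimilarity index of segregation. The \df{pay gap} is
\[
\Gamma=\frac{\sum_\ta(p_\ta-q_\ta)(u_\ta-u'_\ta)}{\sum_\ta|p_\ta-q_\ta|}.
\]
For each skill, it takes the pay advantage of the group that is over-represented in the skill, and weights it by the over-representation. It is always strictly positive (Lemma~\ref{lem:supply}). In the example, $d(p,q)=1/2$ and $\Gamma=2$.

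\begin{theorem}\label{thm:size}
Fix $\la,R>0$ and $\delta\ge0$, and let $m$ be the largest solution in $[0,1)$ of
\begin{equation}\label{eq:cw}
m=\tanh\Big(\frac\la4\Big(Rm+\frac\delta2\Big)\Big).
\end{equation}
Suppose that \eqref{eq:wedge} holds in a market that hides at most $R$, that $\osc b\le\delta$, and that the elasticity is at most $\la$ on the segment from $p$ to $q$. Then
\[
\Gamma\le Rm+\frac\delta2\qquad\text{and}\qquad d(p,q)\le\frac{2m}{1+m^2}.
\]
Whenever $m>0$, both bounds are attained together, with one task and logit supply. The first bound is also attained without passive workers, in a market where $d(p,q)=m$.
\end{theorem}

When $\delta=0$, we have $m=0$ up to $\la R=4$. Just beyond that point, $m$ is approximately $\sqrt{3(\la R/4-1)}$, so large gaps appear quickly. The example has $\la R=4\log3\approx4.4$ and $m=1/2$, and its pay gap is the largest possible.

Below the threshold, the theorem bounds the social multiplier \citep{glaeser}. The direct contribution of the wedge to $\Gamma$ is at most $\delta/2$. Since $\tanh y\le y$ for $y\ge0$,
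\[
\Gamma\le\frac{\delta/2}{1-\la R/4}\qquad\text{if }\la R<4,
\]
and this multiplier is approached as $\delta\to0$. At $\la R=4$, the largest gap is of order $\delta^{1/3}$.

The theorem restricts the elasticity only between the two groups' skill distributions. It therefore applies to models, such as probit, in which $\la(p)$ is unbounded near the boundary of $\Delta$. It also applies when task prices are set in general equilibrium, as in \citet{moronorman}. Both groups face the same prices, so we may value output, and measure $R$, at those prices.

If unobserved productivity has a wide range, one may use its standard deviation instead.

\begin{proposition}\label{prop:sd}
In Theorem~\ref{thm:size}, replace the hypothesis that the market hides at most $R$ by the following one. For every $p'$ on the segment from $p$ to $q$ and every signal $x$, the output of each task that is optimal at $s_{p'}(x)$ has standard deviation at most $\sigma$ under $s_{p'}(x)$. If $\la\sigma<2$, then
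\[
\Gamma\le\frac{\delta/2}{1-\la\sigma/2}.
\]
In particular, the groups cannot differ if $b=0$.
\end{proposition}

\subsection{Non-discriminatory tests}\label{sec:tests}
From here to the end of the section there are no passive workers, and the elasticity is unrestricted. Call a market \df{non-discriminatory} if it has a unique equilibrium for every regular $G$.

A \df{switch} is a vector $z=e_i-e_j$ with $i\ne j$. The function $U$ is locally Lipschitz, so its derivative $U'(p)$, which acts on vectors whose coordinates sum to zero, exists at almost every $p\in\Do$. For switches $z$ and $z'$, the number $z\cdot U'(p)z'$ is the response of the skill premium $z\cdot U$ when workers make the switch $z'$.

\begin{theorem}\label{thm:market}
A market is non-discriminatory if and only if
\begin{equation}\label{eq:minor}
\det\big(-z_g\cdot U'(p)z_h\big)_{g,h=1}^k\ge0
\end{equation}
for every $p$ at which $U$ is differentiable and every list of switches $z_1,\dots,z_k$.
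\end{theorem}

The determinant vanishes for $k\ge n$. For $k=1$, the condition says that moving workers from one skill to another does not raise the premium of the second over the first.\footnote{The condition is in the tradition of \citet{gale} and \citet{mascolell}. \citet{sandberg} use nonnegative principal minors to characterize unique solvability of a linear system under all increasing diagonal nonlinearities. The counting of equilibria by their indices follows \citet{dierker}.}

We can now classify tests. Let $\succeq$ be a partial order on $\Theta$, and call a technology \df{monotone} if all its tasks are nondecreasing. If no two skills are comparable, every technology is monotone. A signal $x$ is
\begin{itemize}
\item \df{conclusive} if $\ell_\ta(x)>0$ for exactly one $\ta$;
\item \df{uninformative} if $\ell_\ta(x)$ is the same for all $\ta$;
\item a \df{warning} if $\Theta$ has a least element $\ta_0$, and $\ell_\ta(x)$ takes a common value for $\ta\ne\ta_0$ and a larger value at $\ta_0$.
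\end{itemize}
An equilibrium $p$ is \df{stable} if $D\circ U$ is a contraction on a neighborhood of $p$. Its \df{average wage} is $p\cdot U(p)$.

\begin{theorem}\label{thm:test}
For any test and any partial order, the following statements are equivalent.
\begin{enumerate}
\item The market is non-discriminatory for every monotone technology.
\item The market is non-discriminatory for every monotone technology with at most two tasks.
\item No monotone technology and regular $G$ give two stable equilibria with different average wages.
\item Almost every signal is conclusive, uninformative, or a warning.
\end{enumerate}
\end{theorem}

With two ordered skills, condition (4) says that all good news is conclusive.\footnote{\citet{bardhi} find that conclusive good news makes early-career discrimination self-correcting. Their mechanism works through employers' experimentation.} In general, it shows that accuracy is no guarantee. A test that reports the true skill, except for an arbitrarily small chance of reporting each other skill, allows stable discrimination for some technology and costs.

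\subsection{Connection to Phelpsian discrimination}
Call a test \df{all-or-nothing} if almost every signal is conclusive or uninformative. Such a test reveals skill with a probability $\rho$ that is the same for all skills, and
\[
U_\ta(p)=\rho\,v_A(e_\ta)+(1-\rho)\,v_A(p).
\]
Skill premia are then independent of beliefs. This property is the Arrovian counterpart of the fair valuations of \citet{ce}. It clearly implies a unique equilibrium, and Theorem~\ref{thm:test} shows that it is necessary when technologies are unrestricted. If the groups may take different tests, we obtain a statement that covers both theories.

\begin{corollary}\label{cor:both}
Let each of two groups have its own test. Their average wages are equal for every technology, every common regular $G$, and every choice of an equilibrium for each group, if and only if both tests are all-or-nothing with the same $\rho$.
\end{corollary}

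\section{Conclusion}

Nearly every imperfect test can support self-fulfilling discrimination, but only if skills respond strongly enough to pay. We have found how strong the response must be, and how large a gap a given response can sustain. The answers involve an elasticity of supply and a measure of unobserved productivity. They do not require a model of what employers see.

The results assume that the test does not change with beliefs and that wages equal expected output. They do not cover the fixed wages of \citet{coate}, under which pay jumps at a hiring threshold. Regularity also excludes equilibria in which nobody acquires some skill.

\section{Proofs}

For $p,q\in\Do$, let
\[
H(p,q)=\sum_\ta(\sqrt{p_\ta}-\sqrt{q_\ta})^2,\qquad
K(p,q)=\sum_\ta(p_\ta-q_\ta)\log\frac{p_\ta}{q_\ta}.
\]
With $t_\ta=|\log(p_\ta/q_\ta)|$, we have
\begin{equation}\label{eq:HK}
H(p,q)=\sum_\ta|p_\ta-q_\ta|\tanh\frac{t_\ta}4,\qquad K(p,q)=\sum_\ta|p_\ta-q_\ta|\,t_\ta .
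\end{equation}
Hence $4H(p,q)<K(p,q)$ when $p\ne q$.

Along a line $p_t=p_0+tz$ in $\Do$, the posterior $s=s_{p_t}(x)$ satisfies
\begin{equation}\label{eq:ds}
\frac{d}{dt}s(\ta)=s(\ta)\big(h(\ta)-h\cdot s\big),
\end{equation}
where $h(\ta)=z_\ta/p_{t,\ta}$ on $\Theta$ and $h=0$ on $\Theta_0$. So $s_p(x)$ is locally Lipschitz in $p$, uniformly in $x$, and $U$ is locally Lipschitz.

We use the standard duality of random utility models \citep{hofbauer}. The function
\[
W(u)=\int\big[\max_\ta(u_\ta-c_\ta)-\max_\ta(-c_\ta)\big]\,dG(c)
\]
is finite and convex, with gradient $D$. Thus $L=D'(u)$ is symmetric. Since $L\one=0$,
\begin{equation}\label{eq:lap}
L=\sum_{\{i,j\}}y_{ij}(e_i-e_j)(e_i-e_j)^{\top},\qquad y_{ij}=-L_{ij}>0,
\end{equation}
where the sum is over unordered pairs of distinct skills. Also $D(u)\in\Do$, because the gradient of $D_\ta$ would vanish at a zero of $D_\ta$.

If $p=D(u)$, then $\la(p)$ is the largest eigenvalue of the positive semidefinite matrix $M=\diag(p)^{-1/2}L\diag(p)^{-1/2}$. Its largest diagonal entry is $\kappa(p)$, and \eqref{eq:lap} gives $\xi\cdot L\xi\le2\sum_\ta L_{\ta\ta}\xi_\ta^2$. This proves \eqref{eq:kappa}. Because $\la(p)M-M^2$ is positive semidefinite, we also have
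\begin{equation}\label{eq:coco}
\sum_\ta\frac{(L\xi)_\ta^2}{p_\ta}\le\la(p)\,\xi\cdot L\xi\qquad\text{for all }\xi\in\RR^\Theta.
\end{equation}

\begin{lemma}\label{lem:supply}
$D$ induces a $C^1$ diffeomorphism from $\RR^\Theta/\RR\one$ onto $\Do$. If $p=D(u)$, $q=D(u')$, and the elasticity is at most $\la$ on the segment between them, then
\[
(p-q)\cdot(u-u')\ge K(p,q)/\la .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lap}, $D'$ is positive definite modulo constants. So the induced map is injective and a local diffeomorphism. For $p\in\Do$, the convex function $f(u)=W(u)-p\cdot u$ is unchanged by adding constants, and $f(t\xi)/t\to\max_\ta\xi_\ta-p\cdot\xi>0$ as $t\to\infty$ for every nonconstant $\xi$. It therefore has a minimizer, at which $D(u)=p$.

For the inequality, let $z=p-q$ and $p_t=q+tz$. Choose a $C^1$ path $u_t$ from $u'$ to $u$ with $D(u_t)=p_t$. Then $z=D'(u_t)\dot u_t$, and \eqref{eq:coco} gives $\la\,z\cdot\dot u_t\ge\sum_\ta z_\ta^2/p_{t,\ta}$. The right side integrates over $[0,1]$ to $K(p,q)$.
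\end{proof}

\begin{lemma}\label{lem:hellinger}
If a market hides at most $R$, then \eqref{eq:hellinger} holds for all $p,q\in\Do$.
\end{lemma}

\begin{proof}
Fix a signal $x$. Let $f=\bar p\cdot\ell(x)$, $g=\bar q\cdot\ell(x)$, $s=s_p(x)$, $s'=s_q(x)$, and $B=\sum_\ta\sqrt{s(\ta)s'(\ta)}$. Each task varies by at most $R$ on the common support of $s$ and $s'$. Hence
\[
|v_A(s)-v_A(s')|\le R\,d(s,s')\le R\sqrt{1-B^2}.
\]
The second step is Le Cam's inequality, obtained by applying Cauchy--Schwarz to $\frac12\sum|\sqrt s-\sqrt{s'}|(\sqrt s+\sqrt{s'})$. By Cauchy--Schwarz in the plane,
\[
|f-g|\sqrt{1-B^2}+2\sqrt{fg}\,B\le\sqrt{(f-g)^2+4fg}=f+g .
\]
Therefore
\begin{align*}
(f-g)\big(v_A(s)-v_A(s')\big)&\le R\big(f+g-2\sqrt{fg}\,B\big)\\
&=R\sum_{\ta\in\Theta}\ell_\ta(x)(\sqrt{p_\ta}-\sqrt{q_\ta})^2,
\end{align*}
where passive skills drop out because $\bar p$ and $\bar q$ agree on them. For the same reason, $f-g=\sum_{\ta\in\Theta}(p_\ta-q_\ta)\ell_\ta(x)$. Integrating over $x$ gives \eqref{eq:hellinger}.
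\end{proof}

\begin{lemma}\label{lem:potential}
Let $V$ be convex and $C^2$ on a neighborhood of $\Delta$, and suppose that $U(q)-\nabla V(q)\in\RR\one$ for all $q\in\Do$. Let $p$ be an equilibrium. If for some $\xi$ the vector $z=D'(U(p))\xi$ satisfies $z\cdot V''(p)z>z\cdot\xi$, then there is another equilibrium.
\end{lemma}

\begin{proof}
Let $C(q)=\sup_u\,[u\cdot q-W(u)]$. This function is nonnegative and lower semicontinuous. By the equality case of Fenchel's inequality, $D(u)$ is the unique maximizer of $u\cdot q-C(q)$ over $q\in\Delta$, and $C(D(u))=u\cdot D(u)-W(u)$.

Let $q^*$ maximize $V-C$ on $\Delta$. For every $q\in\Delta$,
\[
\nabla V(q^*)\cdot(q-q^*)\le V(q)-V(q^*)\le C(q)-C(q^*).
\]
So $q^*=D(\nabla V(q^*))$. Hence $q^*\in\Do$, and $q^*$ is an equilibrium.

For $t$ near $0$, choose a $C^1$ path $u_t$ with $D(u_t)=p+tz$. Then $\frac d{dt}C(p+tz)=z\cdot u_t$, and $\dot u_0-\xi\in\RR\one$. The second derivative of $(V-C)(p+tz)$ at $0$ is thus $z\cdot V''(p)z-z\cdot\xi>0$. So $p$ does not maximize $V-C$, and $q^*\ne p$.
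\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Distinct equilibria $p$ give distinct rest points $U(p)$, so (4) implies (1). Clearly (1) implies (2).

We show that (3) implies (4). Let $p^*$ be an equilibrium and $u^*=U(p^*)$. As $U$ is bounded and locally Lipschitz, every solution $u(t)$ exists for all $t\ge0$ and is bounded. Write $p=D(u(t))$. Lemmas~\ref{lem:supply} and~\ref{lem:hellinger} give
\begin{align*}
\frac d{dt}\big[W(u)-p^*\cdot u\big]
&=(p-p^*)\cdot\big(U(p)-U(p^*)\big)-(p-p^*)\cdot(u-u^*)\\
&\le R\,H(p,p^*)-\frac R4K(p,p^*),
\end{align*}
which is negative unless $p=p^*$. By LaSalle's invariance principle, $D(u(t))\to p^*$. Then $U(D(u(t)))\to u^*$, and the differential equation gives $u(t)\to u^*$.

It remains to show that (2) implies (3). Suppose that $\la(p)R>4$, and choose $u$ with $D(u)=p$. For each $\ta\in\Theta$, introduce a passive skill $\hat\ta$ of mass $p_\ta$. Let $X=\Theta$, and let both $\ta$ and $\hat\ta$ send signal $\ta$ with certainty. The only task has $a(\ta)=u_\ta+R/2$ and $a(\hat\ta)=u_\ta-R/2$. This market hides at most $R$, and
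\[
U_\ta(q)=u_\ta+\frac R2\cdot\frac{q_\ta-p_\ta}{q_\ta+p_\ta}.
\]
So $p$ is an equilibrium. Each $U_\ta$ is a smooth increasing function of $q_\ta$ alone, for $q_\ta>-p_\ta$. Hence $U=\nabla V$ for a convex $V$, and $V''(p)=\frac R4\diag(p)^{-1}$.

Choose $\xi$ with $D'(u)\xi=\la(p)\diag(p)\xi$ and $\sum_\ta p_\ta\xi_\ta^2=1$, and let $z=D'(u)\xi$. Then
\[
z\cdot V''(p)z=\frac R4\la(p)^2>\la(p)=z\cdot\xi .
\]
By Lemma~\ref{lem:potential}, (2) fails.

\subsection{Proof of Proposition~\ref{prop:nopassive}}
Let $L$ be the derivative of $D$ at a point where $D=p$, and choose $j$ with $RL_{jj}>4p_j$. The task is $Re_j$. Skill $j$ always passes the test, and every other skill passes with probability $\gamma=p_j/(1+p_j)$. Under the belief $q$, a worker who fails is paid $0$, and one who passes is paid $Rq_j/(q_j+\gamma(1-q_j))$. So
\[
U(q)-\frac{Rq_j}{q_j+p_j}\,e_j\in\RR\one .
\]
Translate $G$ so that $p$ is an equilibrium; the derivative of supply at $U(p)$ is then $L$. Apply Lemma~\ref{lem:potential} with $V(q)=\int_0^{q_j}Ry/(y+p_j)\,dy$ and $\xi=e_j$. Its hypothesis reads $RL_{jj}^2/(4p_j)>L_{jj}$, which holds.

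\subsection{Proof of Theorem~\ref{thm:size}}
Write $d=d(p,q)$ and $\omega_\ta=|p_\ta-q_\ta|/(2d)$. The sums below run over the skills with $\omega_\ta>0$. Let $t=\sum\omega_\ta t_\ta$, so that $K(p,q)=2dt$. We have $|(p-q)\cdot b|\le\delta d$. Lemmas~\ref{lem:supply} and~\ref{lem:hellinger}, equation~\eqref{eq:HK}, and the concavity of $\tanh$ on $[0,\infty)$ give
\[
\frac t\la\le\Gamma\le R\sum\omega_\ta\tanh\frac{t_\ta}4+\frac\delta2\le R\tanh\frac t4+\frac\delta2 .
\]
So $y=\tanh(t/4)$ satisfies $y\le\tanh(\frac\la4(Ry+\frac\delta2))$. The reverse inequality holds strictly at $y=1$, so \eqref{eq:cw} has a solution in $[y,1)$. Thus $y\le m$, and $\Gamma\le Rm+\delta/2$.

Next, $p_\ta+q_\ta=2d\,\omega_\ta\coth(t_\ta/2)$ whenever $\omega_\ta>0$. Since $\coth$ is convex on $(0,\infty)$,
\[
1\ge d\sum\omega_\ta\coth\frac{t_\ta}2\ge d\coth\frac t2 .
\]
Therefore $d\le\tanh(t/2)=2y/(1+y^2)\le2m/(1+m^2)$.

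For attainment, let $m>0$. Take the skills and the test of Section~\ref{sec:example}, the task $(0,R,R)$, the wedge $b=(0,-\delta/2,\delta/2)$, and logit supply proportional to
\[
\big(2e^{\la u_0},\ e^{\la(u_1+\delta/4)},\ e^{\la(u_2-\delta/4)}\big).
\]
Let $p=\frac14\big(2(1-m^2),(1+m)^2,(1-m)^2\big)$, and obtain $q$ by exchanging the last two coordinates. Bayes' rule gives
\[
U(p)=\frac R2(1,1+m,1-m),\qquad U(q)=\frac R2(1,1-m,1+m).
\]
Let $\eta=\la(Rm/2+\delta/4)$. Then $D(U(p))$ is proportional to $(2,e^\eta,e^{-\eta})$, and $D(U(q)+b)$ to $(2,e^{-\eta},e^{\eta})$. Equation~\eqref{eq:cw} says that $e^\eta=(1+m)/(1-m)$, so \eqref{eq:wedge} holds. Here $\Gamma=Rm+\delta/2$ and $d(p,q)=m$.

Now make skill $0$ passive, with mass $(1-m^2)/(1+m^2)$, and keep the same logit weights on skills $1$ and $2$. Let
\[
p=\frac{\big((1+m)^2,(1-m)^2\big)}{2(1+m^2)},
\]
and let $q$ be its reversal. The proportions of the three skills are as before, and so are the wages. Hence \eqref{eq:wedge} still holds and $\Gamma$ is unchanged, while $d(p,q)=2m/(1+m^2)$.

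\subsection{Proof of Proposition~\ref{prop:sd}}
Let $z=p-q$ and $p_t=q+tz$, and fix $x$. The function $w(t)=v_A(s_{p_t}(x))$ is a maximum of finitely many smooth functions, so it is absolutely continuous. Let $E$ denote expectation under $s_{p_t}(x)$, and let $h$ be as in \eqref{eq:ds}. Wherever $w'(t)$ exists, it equals the covariance of $h$ with an optimal task. So $|w'(t)|\le\sigma\sqrt{Eh^2-(Eh)^2}$. Moreover, $\sum_\ta z_\ta\ell_\ta(x)=(\bar p_t\cdot\ell(x))Eh$. Since $|Eh|\sqrt{Eh^2-(Eh)^2}\le\frac12Eh^2$, we obtain
\[
w'(t)\sum_{\ta\in\Theta}z_\ta\ell_\ta(x)\le\frac\sigma2\sum_{\ta\in\Theta}\ell_\ta(x)\frac{z_\ta^2}{p_{t,\ta}} .
\]
Integrating over $t$ and then over $x$ gives $z\cdot(U(p)-U(q))\le\frac\sigma2K(p,q)$. By Lemma~\ref{lem:supply},
\[
z\cdot(u-u')\le\frac{\la\sigma}2\,z\cdot(u-u')+\delta\,d(p,q).
\]
Divide by $2d(p,q)$. The last claim follows because $\Gamma>0$.

\subsection{Proof of Theorem~\ref{thm:market}}
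Let $\Lambda_\ta(u)=e^{u_\ta}/\sum_{\ta'}e^{u_{\ta'}}$. Every finite mixture of the logit functions $u\mapsto\Lambda(\beta(u-c))$, with $\beta>0$, is the supply of a regular cost distribution. We need two constructions of such mixtures.

\begin{lemma}\label{lem:prescribe}
Let $p\in\Do$, $u^*\in\RR^\Theta$ and $y_{ij}\ge0$. For all large $\beta$ there are regular supply functions $D^\beta$ such that $D^\beta(u^*)=p$ and, as $\beta\to\infty$, the derivative of $D^\beta$ at $u^*$ tends to $\sum_{\{i,j\}}y_{ij}(e_i-e_j)(e_i-e_j)^\top$.
\end{lemma}

\begin{proof}
Set
\begin{align*}
D^\beta(u)={}&\sum_\ta\gamma_\ta\,\Lambda\big(\beta(u-u^*+e_\ta)\big)\\
&+\sum_{\{i,j\}}\frac{4y_{ij}}\beta\,\Lambda\big(\beta(u-u^*+e_i+e_j)\big).
\end{align*}
The equation $D^\beta(u^*)=p$ is a linear system in $\gamma$, whose matrix tends to the identity and whose right side tends to $p$. For large $\beta$ it has a positive solution, which tends to $p$. Summing the equations shows that the weights of the mixture add up to one. Finally, $\Lambda'=\diag(\Lambda)-\Lambda\Lambda^\top$. So $\beta\Lambda'(\beta e_\ta)\to0$, and $4\Lambda'(\beta(e_i+e_j))\to(e_i-e_j)(e_i-e_j)^\top$.
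\end{proof}

\begin{lemma}\label{lem:robust}
Let $p\ne q$ be equilibria for some regular $G$. There are $\ep>0$, disjoint closed balls $B_p,B_q\subseteq\Do$ centered at $p$ and $q$, and regular supply functions $D^\beta$, with the following properties.
\begin{enumerate}
\item For all large $\beta$, and all $\tilde U:\Do\to\RR^\Theta$ with $\sup\|\tilde U-U\|\le\ep$, the map $D^\beta\circ\tilde U$ sends each ball into itself.
\item If such a $\tilde U$ is locally Lipschitz, then for large $\beta$ this map is a contraction on each ball, and its two fixed points tend to $p$ and $q$ as $\beta\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every cost vector has a unique best skill at $U(p)$ and a unique best skill at $U(q)$. Partition these vectors according to the pair of best skills, and move the mass of each cell to a single point of that cell. The resulting finitely supported distribution $G_0$ still supplies $p$ at $U(p)$ and $q$ at $U(q)$. Choose $\ep>0$ so that, at both $U(p)$ and $U(q)$, each of its points prefers its best skill by at least $5\ep$. Let $D^\beta(u)=\int\Lambda(\beta(u-c))\,dG_0(c)$.

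On $\{u:\|u-U(p)\|\le2\ep\}$, the same skills are best by a margin of at least $\ep$. There, $D^\beta-p=O(e^{-\beta\ep})$, and the derivative of $D^\beta$ is $O(\beta e^{-\beta\ep})$. Choose $B_p$ so small that $\|U-U(p)\|\le\ep$ on it. Do the same for $q$, keeping the balls disjoint. Both claims follow.
\end{proof}

For a regular supply $D$, let $F(u)=u-U(D(u))$. The zeros of $F$ correspond one to one to equilibria. The map $F$ is locally Lipschitz and differs from the identity by a bounded function. So, on a large enough ball, it has Brouwer degree one over every value in a given bounded set, and the ball contains all their preimages. Recall that if $F$ has a nonsingular derivative at $u$, then $u$ is isolated among the preimages of $F(u)$, and its index is the sign of $\det F'(u)$. When all preimages of a value are isolated, their indices add up to the degree.

Let $Z$ be a matrix whose columns are switches, one for each unordered pair of skills. By \eqref{eq:lap}, $D'(u)=ZYZ^\top$ with $Y=\diag(y)$. If $U$ is differentiable at $p=D(u)$, then
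\begin{equation}\label{eq:expand}
\begin{split}
\det F'(u)&=\det\big(I-Z^\top U'(p)ZY\big)\\
&=1+\sum_{E\ne\varnothing}\Big(\prod_{z\in E}y_z\Big)\det\big(-z\cdot U'(p)z'\big)_{z,z'\in E},
\end{split}
\end{equation}
where $E$ runs over sets of columns of $Z$. Reversing a switch does not change the determinant in \eqref{eq:minor}, and repeating one makes it zero. So \eqref{eq:minor} says precisely that all the determinants in this sum are nonnegative.

Suppose that the determinant for some $E$ is negative at some $p$. Put $y_z=\tau$ on $E$ and $y_z=0$ elsewhere. The last line of \eqref{eq:expand} is then a polynomial in $\tau$ with a negative leading coefficient. Fix $\tau>0$ at which it is negative. Lemma~\ref{lem:prescribe}, with $u^*=U(p)$, gives a regular supply for which $F(u^*)=0$ and $\det F'(u^*)<0$. This zero has index $-1$, so it is not the only one.

Conversely, suppose that \eqref{eq:minor} holds and that some regular $G$ has two equilibria. Define $F$ using $D=D^\beta$ from Lemma~\ref{lem:robust}, with $\beta$ large. For every $b$ with $\|b\|\le\ep$, Brouwer's theorem gives a fixed point $p'$ of $D\circ(U+b)$ in each of the two balls. The corresponding points $U(p')+b$ are two distinct solutions of $F(u)=b$.

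On the other hand, $U$ is differentiable almost everywhere by Rademacher's theorem. By Lemma~\ref{lem:supply}, it is differentiable at $D(u)$ for all $u$ outside a null set $N\subseteq\RR^\Theta$. Outside $N$, equation~\eqref{eq:expand} gives $\det F'(u)\ge1$. The set $F(N)$ is null because $F$ is locally Lipschitz. Choose $b\notin F(N)$ with $\|b\|\le\ep$. Every solution of $F(u)=b$ is then isolated and has index $+1$, so there is exactly one. This is a contradiction.

\subsection{Proof of Theorem~\ref{thm:test}}
Clearly (1) implies (3).

We show that (3) implies (2). Suppose that a monotone technology $A$ and a regular $G$ have equilibria $p\ne q$. The indicators $\one_S$ of the upper sets $S=\{\ta:\ta\succeq i\}$, $i\in\Theta$, span $\RR^\Theta$. So $p(S)\ne q(S)$ for one of these sets. Add $\tau\one_S$ to every task, where $0\le\tau\le\ep$ and $\ep$ is as in Lemma~\ref{lem:robust}.\footnote{This way of shifting a technology is taken from Proposition~1 of \citet{ce}.} The new technology is monotone. Its returns $\tilde U$ are within $\ep$ of $U$, and
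\[
p'\cdot\tilde U(p')=p'\cdot U(p')+\tau p'(S)\qquad\text{for all }p'\in\Do.
\]
We can therefore choose $\tau$ so that $p\cdot\tilde U(p)\ne q\cdot\tilde U(q)$. For large $\beta$, Lemma~\ref{lem:robust} gives two stable equilibria that are close enough to $p$ and $q$ to have different average wages.

Next we show that (2) implies (4). Let $T(x)=\{\ta:\ell_\ta(x)>0\}$. We claim that, for every upper set $S$, every $i\in S$ and every $j\ne i$,
\begin{equation}\label{eq:claim}
\ell_i(x)\le\ell_j(x)\quad\text{for almost all $x$ with }T(x)\not\subseteq S .
\end{equation}
Fix $p\in\Do$ and write $\phi(x)=s_p(x)(S)$. Note that $\phi(x)<1$ exactly when $T(x)\not\subseteq S$. The monotone technology $\{\one_S,\gamma\one\}$ pays $\max\{\phi,\gamma\}$. For all but countably many $\gamma$, the set $\{\phi=\gamma\}$ is null. For these $\gamma$, equation~\eqref{eq:ds} and dominated convergence show that $U$ is differentiable at $p$. Condition~\eqref{eq:minor} for the single switch $e_i-e_j$ then gives
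\begin{equation}\label{eq:one}
\int_{\{\phi>\gamma\}}\frac{(\ell_i-\ell_j)\big[\ell_i(1-\phi)-\ell_j(\one_S(j)-\phi)\big]}{p\cdot\ell}\,d\mu\le0 .
\end{equation}

If $j\in S$, take $\gamma<0$. The numerator in \eqref{eq:one} is $(\ell_i-\ell_j)^2(1-\phi)$, so it vanishes almost everywhere. This proves \eqref{eq:claim}, with equality. After discarding a null set, we may assume that $\ell(x)$ is constant on $S$ whenever $T(x)\not\subseteq S$.

If $j\notin S$, choose $p$ with $p(S)=p_j$ and with $p_\ta=\eta p_j$ for all $\ta\notin S\cup\{j\}$, where $\eta>0$. Wherever $\phi<1$, we have
\[
\phi=\frac{\ell_i}{\ell_i+\ell_j+\eta\sum_{\ta\notin S\cup\{j\}}\ell_\ta}.
\]
The numerator in \eqref{eq:one} is now $(\ell_i-\ell_j)[\ell_i(1-\phi)+\ell_j\phi]$. It is zero where $\phi=1$, since there $\ell_j=0$. It is strictly positive where $1/2<\phi<1$, since there $\ell_i>\ell_j$. Letting $\gamma$ decrease to $1/2$, we see that $\{1/2<\phi<1\}$ is null. Any $x$ with $T(x)\not\subseteq S$ and $\ell_i(x)>\ell_j(x)$ belongs to this set once $\eta$ is small enough. Taking $\eta=1,1/2,1/3,\dots$ proves \eqref{eq:claim}.

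Apply the claim to $S=\{\ta:\ta\succeq i\}$. For almost every $x$ and every $i$, either $i$ is a lower bound of $T(x)$, or $\ell_i(x)=\min_\ta\ell_\ta(x)$. If such an $x$ is not conclusive, then some $i\in T(x)$ is not a lower bound of $T(x)$. The minimum is then positive, so $T(x)=\Theta$. It follows that $\ell_i(x)$ equals the minimum for every $i$ that is not a least element of $\Theta$. Hence $x$ is uninformative or a warning.

Finally, we show that (4) implies (1). Conclusive signals contribute to $U(p)$ a vector $\alpha$ that does not depend on $p$. If $\Theta$ has no least element, the other signals contribute a multiple of $\one$, and $D(\alpha)$ is the only equilibrium.

Suppose then that $\ta_0$ is least. Almost every signal that is not conclusive has $\ell(x)=f(x)\one+g(x)e_{\ta_0}$, with $f(x)>0$ and $g(x)\ge0$. Let $J(p)=\int g(x)v_A(s_p(x))\,d\mu(x)$, where the integral is over these signals. Every equilibrium satisfies $p=D(\alpha+J(p)e_{\ta_0})$. If $p$ and $q$ are distinct equilibria, we may therefore assume that $J(p)>J(q)$. By regularity, $p_\ta<q_\ta$ for all $\ta\ne\ta_0$, and so $p_{\ta_0}>q_{\ta_0}$. At each of these signals,
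\[
s_p(x)(\ta)=\frac{f(x)p_\ta}{f(x)+g(x)p_{\ta_0}}\le s_q(x)(\ta)\qquad\text{for all }\ta\ne\ta_0 .
\]
Every monotone task is minimized at $\ta_0$, so $v_A(s_p(x))\le v_A(s_q(x))$. Then $J(p)\le J(q)$, a contradiction.

\subsection{Proof of Corollary~\ref{cor:both}}
Two all-or-nothing tests with the same $\rho$ have the same $U$, and hence the same unique equilibrium and the same average wage.

Conversely, suppose that one test is not all-or-nothing. Apply Theorem~\ref{thm:test} with no two skills comparable. For some technology and some $G$, that test has two equilibria with different average wages. They cannot both match the average wage in a given equilibrium of the other group. So both tests are all-or-nothing. Now take $A=\{e_\ta:\ta\in\Theta\}$ and $D=\Lambda$. The uniform distribution is an equilibrium for each test, with average wage $\rho+(1-\rho)/n$. Hence the two values of $\rho$ agree.

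\end{document}
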